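\documentclass[twoside,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\om}{\overline m}
\newcommand{\oh}{\overline h}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{A short existence proof for Cahn--Hilliard equations\\ with reaction term starting from a pure phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Grasselli, Scarpa and Signori proved that the local and nonlocal Cahn--Hilliard equations with a singular potential and a suitable reaction term have a weak solution starting from a pure phase. We give a short proof which treats the two equations together and uses no previous existence theory for them. It rests on one monotonicity inequality, which compares the solution with a constant. Under the same assumptions, it also gives more: the chemical potential belongs to $L^2(0,T;H^1(\Omega))$, so no integrability is lost at the initial time. An example shows that one regularity assertion in the original local theorem needs a further condition on the forcing term, and we prove it under that condition.
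\end{abstract}

\section{Introduction}
\label{sec:intro}

The Cahn--Hilliard equation \cite{CH,Mbook} and its nonlocal version \cite{GL} describe the separation of a binary mixture through an order parameter $\ph$, whose values $\pm1$ represent the pure phases. The constraint $|\ph|\le1$ is enforced by a singular potential $F$, the model case being
\[
 F_{\rm log}(r)=\frac\vartheta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\vartheta_0}2r^2,
 \qquad 0<\vartheta<\vartheta_0 .
\]
If mass is conserved, a pure phase cannot evolve. A reaction term, such as those of the Cahn--Hilliard--Oono equation \cite{GGM} and of the inpainting model \cite{BEG}, can instead create the missing component.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain, let $T>0$, and put $Q:=\Omega\times(0,T)$ and $\Sigma:=\partial\Omega\times(0,T)$. Given a reaction term $S$ and a forcing term $g$, we study the problem
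\begin{alignat}{2}
 &\dt\ph-\Delta\mu=S(x,\ph,g) \qquad&&\text{in }Q,\label{sys:1}\\
 &\mu=A\ph+F'(\ph)+g \qquad&&\text{in }Q,\label{sys:2}\\
 &\dn\mu=0 &&\text{on }\Sigma,\label{sys:3}\\
 &\ph(0)=-1 &&\text{in }\Omega.\label{sys:4}
\end{alignat}
In the \emph{local case}, $A=-\Delta$ with the homogeneous Neumann boundary condition. In the \emph{nonlocal case},
\[
 Av=av-K*v,\qquad (K*v)(x):=\iO K(x-x')v(x')\,{\rm d}x',\qquad a:=K*1 .
\]

The energy estimate controls only $\nabla\mu$, so the spatial mean $\mu_\Omega$ has to be bounded separately. The classical way of doing this \cite{KNP,MZ}, which also works with mass sources \cite{Lam}, requires the mean $\ph_\Omega$ to stay in a compact subset of $(-1,1)$. Condition \eqref{sys:4} rules this out.

Grasselli, Scarpa and Signori overcame the obstacle, first for a model of RNA--protein dynamics \cite{GSS1} and then for \eqref{sys:1}--\eqref{sys:4} in \cite{GSS2}. We know of no other proof. They shift the initial datum to $-1+\lambda$ and invoke the existence theory for mixed data. They then show that $\ph_\Omega$ leaves $-1$ at a linear rate and, by iteration, that the $L^2$-distance of $\ph(t)$ from the initial datum is $O(t^\alpha)$ for suitable $\alpha<1$. These facts are combined with a refinement of the inequality of \cite{MZ} for small times, and with the classical inequality afterwards (see \cite[Prop.~2.4]{GSS2}). The outcome is $\mu\in L^p(0,T;H^1(\Omega))$ for $p<4/3$ or for $p<2$, depending on $g$.

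We keep their idea of comparing two rates at $t=0$, as well as their estimate of the mean value. The rest is replaced by a single inequality, obtained by testing \eqref{sys:2} by $\ph-r$ with $r$ constant. The choice $r=\ph_\Omega$ shows that $\ph-\ph_\Omega$ is $O(t)$ in the dual of $H^1(\Omega)$. This is just the norm in which $\ph-\ph_\Omega$ is paired with $\mu$, and the rate matches that of the mean. The choices $r=\ph_\Omega\pm ct$, with $c>0$ small, then give
\[
 |\mu_\Omega(t)|\le C\big(1+\norm{\nabla\mu(t)}_{L^2(\Omega)}+|F'(-1+ct)|\big),
\]
which closes the energy estimate and yields $\mu\in L^2(0,T;H^1(\Omega))$. Thus neither inequality of \cite[Prop.~2.4]{GSS2} is needed, and the iteration, the splitting of the time interval and the distinction of cases for $g$ all disappear. The argument runs directly on a Galerkin scheme starting from $-1$, so it does not rely on existence results for mixed data either.

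The individual tools are classical. The monotonicity computation is the one used in uniqueness proofs (see, e.g., \cite{DD,GGG} and \cite[Sec.~4]{GSS2}). Bounding $\mu_\Omega$ by comparison with constants goes back at least to \cite{BE,KNP}. The linear rate is an analogue of the Lipschitz continuity of orbits that start in the domain of a maximal monotone operator \cite[Ch.~III]{Br}.

The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:final} comments on the assumptions, and the Appendix contains the example mentioned in the abstract.

\section{Notation, assumptions and main results}
\label{sec:main}

\subsection{Notation}
We write $\norm\cdot_\gamma$ for the norm of $L^\gamma(\Omega)$, and $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $H:=L^2(\Omega)$. We put
\[
 V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\text{ on }\partial\Omega\},\qquad v_\Omega:=\frac1{|\Omega|}\iO v,
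\]
with $\norm v_V^2=\norm v^2+\norm{\nabla v}^2$, and we regard $H$ as a subspace of $V^*$. If $w\in H$ has zero mean, let $\NN w\in W$ be the zero-mean solution of $-\Delta\NN w=w$, and set $\norm w_*:=\norm{\nabla\NN w}=(w,\NN w)^{1/2}$. Integration by parts and the Poincar\'e--Wirtinger inequality give
\begin{equation}\label{dual}
 |(w,v)|\le\norm w_*\norm{\nabla v}\quad\forall\,v\in V,\qquad
 \norm w_{V^*}\le\norm w_*,\qquad \norm{\NN w}\le C\norm w_* .
\end{equation}
We shall use the Aubin--Lions theorem \cite{Si}: the space $H^1(0,T;V^*)\cap L^2(0,T;V)$ is compactly embedded in $L^2(Q)$. We shall also use elliptic regularity \cite[Ch.~2]{Gr}: if $2\le\gamma<\infty$, $v\in W$ and $\Delta v\in L^\gamma(\Omega)$, then $v\in W^{2,\gamma}(\Omega)$ and
\begin{equation}\label{ell}
 \norm v_{W^{2,\gamma}(\Omega)}\le C\big(\norm{\Delta v}_\gamma+\norm v_\gamma\big).
\end{equation}

\subsection{Assumptions}
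Our assumptions are those of \cite{GSS2}.
\begin{enumerate}[label={\bf A\arabic*},ref={\bf A\arabic*}]
\item\label{A1}
$F=\widehat\beta+\widehat\pi$, where $\widehat\beta\in C^0([-1,1])\cap C^2(-1,1)$ is strictly convex and nonnegative, $\widehat\beta(0)=0$, and $\widehat\pi\in C^1(\R)$ has an $L_0$-Lipschitz derivative $\pi$. The function $\beta:=\widehat\beta'$ tends to $\pm\infty$ at $\pm1$ and belongs to $L^2(-1,-1+\rho)$ for some $\rho\in(0,1)$.

\item\label{A2}
$g=g_0+\tilde g$ and $\tilde g=g_1+g_2$, where
\[
 g_0\in V,\qquad g_1\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad g_2\in H^1(0,T;H).
\]
In the local case, for each $\alpha\in(0,1)$ there is $C_g>0$ such that $\norm{\tilde g}_{L^\infty(0,t;H)}\le C_gt^\alpha$ for all $t\in[0,T]$. In the nonlocal case this bound is required of $\nabla\tilde g$ instead of $\tilde g$, and moreover $g_0\in W$ and $\tilde g\in L^\infty(0,T;V)$.

\item\label{A3}
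$S(x,s,u)=-m(x)s+h(x,s,u)$, where $m\in L^\infty(\Omega)$ is nonnegative and $h:\Omega\times[-1,1]\times\R\to\R$ is measurable in $x$ and continuous in $(s,u)$. There is a constant $\oh>0$ such that $|h|\le\oh<m_\Omega$. We put $\om:=\norm m_\infty$.

\item\label{A4}
$K\in W^{1,1}_{\rm loc}(\R^d)$ is even, $a_*:=\inf_\Omega a\ge0$, and the quantities
\[
 a^*:=\sup_{x\in\Omega}\iO|K(x-x')|\,{\rm d}x',\qquad b^*:=\sup_{x\in\Omega}\iO|\nabla K(x-x')|\,{\rm d}x'
\]
are finite. There is $C_0>0$ such that $a_*+F''\ge C_0$ a.e.\ in $(-1,1)$.
\end{enumerate}

In both cases $A$ is symmetric and vanishes on constants. Moreover, $g\in L^\infty(0,T;H)$ and, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{g}
 |(g(t),v)|\le C\big(\norm v_{V^*}+t^{1/2}\norm v\big)\qquad\forall\,v\in H .
\end{equation}
In the local case this follows from $g_0\in V$ and the choice $\alpha=1/2$; in the nonlocal case it follows from $g\in L^\infty(0,T;V)$. Finally, \ref{A4} and the Cauchy--Schwarz inequality give
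\begin{equation}\label{K}
 \norm{K*v}\le a^*\norm v,\quad \norm{\nabla(K*v)}\le b^*\norm v,\quad \norm a_\infty\le a^*,\quad\norm{\nabla a}_\infty\le b^* .
\end{equation}

\subsection{Main results}
By a \emph{weak solution} of \eqref{sys:1}--\eqref{sys:4} we mean a pair $(\ph,\mu)$ such that $|\ph|<1$ and \eqref{sys:2} hold a.e.\ in $Q$, $\ph(0)=-1$ a.e.\ in $\Omega$, and
\begin{equation}\label{weak}
 \langle\dt\ph,v\rangle_V+\iO\nabla\mu\cdot\nabla v=\iO S(\cdot,\ph,g)\,v
 \qquad\forall\,v\in V,\ \text{a.e.\ in }(0,T).
\end{equation}

\begin{theorem}[local case]\label{thm:loc}
Under \ref{A1}--\ref{A3}, problem \eqref{sys:1}--\eqref{sys:4} has a weak solution with
\[
 \ph\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^4(0,T;W),\qquad \mu\in L^2(0,T;V).
\]
Furthermore, let $\gamma\in[1,6]$ if $d=3$ and $\gamma\in[1,\infty)$ if $d=2$. If $g_2\in L^2(0,T;L^\gamma(\Omega))$, which is automatic for $\gamma\le2$, then
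\begin{equation}\label{W2g}
 \ph\in L^2(0,T;W^{2,\gamma}(\Omega)).
\end{equation}
\end{theorem}

\begin{theorem}[nonlocal case]\label{thm:nonloc}
Under \ref{A1}--\ref{A4}, problem \eqref{sys:1}--\eqref{sys:4} has a weak solution with
\[
 \ph\in H^1(0,T;V^*)\cap L^\infty(0,T;H)\cap L^2(0,T;V),\qquad \mu\in L^2(0,T;V).
\]
\end{theorem}

\begin{remark}
In \cite[Thms.~2.5 and 2.6]{GSS2}, the function $\norm\mu_V$ and, in the local case, the functions $\norm\ph_W^2$ and $\norm\ph_{W^{2,\gamma}(\Omega)}$ are asserted to lie in $L^2(\sigma,T)\cap L^p(0,T)$ for all $\sigma\in(0,T)$ and $p\in(1,\overline p)$. Here $\overline p=2$ if $g_0\in W$ and $\overline p=4/3$ otherwise. Above, they lie in $L^2(0,T)$. Our theorems therefore contain every assertion of those two, with one exception: the $W^{2,\gamma}$-regularity for $\gamma>2$ is stated there without an additional condition on $g_2$. In that generality it is false, as the next result shows.
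\end{remark}

\begin{proposition}\label{prop:ex}
Let $\gamma>2$ be as in Theorem~\ref{thm:loc}, and assume \ref{A1} and \ref{A3}. There is $g$ satisfying \ref{A2} such that every weak solution of the local problem with $\mu\in L^1(0,T;V)$ has $\ph(t)\notin W^{2,\gamma}(\Omega)$ for a.e.\ $t\in(0,T)$.
\end{proposition}

The proof is given in the Appendix.

\section{Existence of weak solutions}
\label{sec:proof}

We prove Theorems~\ref{thm:loc} and~\ref{thm:nonloc} together, in five steps.
\begin{enumerate}[label={\bf(\Roman*)}]
\item {\bf Approximation.} We truncate $F'$ and set up a Galerkin scheme.
\item {\bf The mean value.} It leaves $-1$ at least linearly and stays away from $1$.
\item {\bf Comparison with constants.} This step bounds $\mu_\Omega$ and is the core of the proof.
\item {\bf Energy estimate.} Given (III), this is the usual one.
\item {\bf Passing to the limit.} One limit removes both the truncation and the projection.
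\end{enumerate}
From now on $n$ is a sufficiently large integer, and $C$ denotes positive constants that depend only on the data, and not on $n$ or $t$.

\subsection{Step (I)}
Let $\tau_n$ be the projection of $\R$ onto $[-1+\frac1n,1-\frac1n]$, and set
\[
 f_n(s):=F'(\tau_ns)+n(s-\tau_ns),\qquad F_n(s):=F(0)+\int_0^sf_n .
\]
The function $f_n$ is Lipschitz continuous, with constant $\Lambda_n\ge n$. Almost everywhere in $\R$,
\begin{equation}\label{fn:1}
 f_n'\ge-L_0,\qquad\text{and}\quad a_*+f_n'\ge C_0\quad\text{in the nonlocal case.}
\end{equation}
Since $\beta$ is increasing, $\beta(0)=0$ and $\int_{-1}^0|\beta|=\widehat\beta(-1)$, we have
\begin{equation}\label{fn:2}
 |f_n|\le|\beta|+C\quad\text{in }(-1,1),\qquad F_n(-1)\le C .
\end{equation}
For large $n$ we also have $F'(\tau_ns)(s-\tau_ns)\ge0$ for all $s\in\R$, whence
\begin{equation}\label{fn:3}
 |f_n(s)|\ge|F'(\tau_ns)|,\qquad F_n(s)\ge\tfrac n2(|s|-1)_+^2-C .
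\end{equation}

As in \cite[Lem.~3.1]{GSS2}, we write $S(x,s,u)=-\om s+G(x,s,u)$, where
\begin{equation}\label{G}
 G(x,s,u):=(\om-m(x))s+h(x,s,u),\qquad |G(x,s,u)|\le\om-m(x)+\oh\quad\text{for }|s|\le1 .
\end{equation}
Let $V_n\subset W$ be spanned by the Neumann eigenfunctions of $-\Delta$ with eigenvalue at most $\Lambda_n^2$; it contains the constants. Let $P_n$ be the orthogonal projection of $H$ onto $V_n$. Then $P_n\to I$ strongly in $H$, and the choice of $V_n$ ensures that
\begin{equation}\label{proj}
 \norm{f_n(v)-P_nf_n(v)}\le\Lambda_n^{-1}\norm{\nabla f_n(v)}\le\norm{\nabla v}\qquad\forall\,v\in V .
\end{equation}
We look for $\ph_n,\mu_n:[0,T]\to V_n$ such that $\ph_n(0)=-1$ and
\begin{align}
 &\dt\ph_n-\Delta\mu_n+\om\ph_n=P_nG_n,\qquad G_n:=G(\cdot,\tau_n\ph_n,g),\label{app:1}\\
 &\mu_n=P_n\big(A\ph_n+f_n(\ph_n)+g\big).\label{app:2}
\end{align}
This is an ordinary differential system for $\ph_n$. Its right-hand side is measurable in $t$, continuous in $\ph_n$, and of at most linear growth in $\ph_n$, uniformly in $t$. By Carath\'eodory's theorem it has a Lipschitz solution on $[0,T]$.

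In Steps (II)--(IV) we write $\ph,\mu$ for $\ph_n,\mu_n$, and we set
\[
 y:=\ph_\Omega,\qquad w:=\ph-y .
\]

\subsection{Step (II)}
Let $\delta:=m_\Omega-\oh>0$, $\theta:=e^{-\om T}$ and $c:=\delta\theta/2$. Averaging \eqref{app:1} and using \eqref{G}, we find $|y'+\om y|\le\om-\delta$, that is, $(1\pm y)'+\om(1\pm y)\ge\delta$. Since $y(0)=-1$, integration gives
\[
 1+y(t)\ge2ct,\qquad 1-y(t)\ge2\theta+2ct\qquad\forall\,t\in[0,T].
\]
Thus both numbers $y(t)\pm ct$ lie in $[-1+ct,1-2\theta]$. By \eqref{fn:2} and the monotonicity of $\beta$,
\begin{equation}\label{b}
 |f_n(y(t)\pm ct)|\le CB(t)\quad\forall\,t\in(0,T],\qquad\text{where }B(t):=1+|\beta(-1+ct)| .
\end{equation}
Note that $B\in L^2(0,T)$ by \ref{A1}.

\subsection{Step (III)}

\begin{lemma}\label{lem:key}
For a.e.\ $t\in(0,T)$ and every $r\in\R$, with $C$ independent of $r$,
\begin{equation}\label{key}
 \big(\mu-f_n(r),\ph-r\big)\ge-C\big(t+\norm{\ph-r}_{V^*}+\norm{\ph-r}_{V^*}^2\big).
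\end{equation}
\end{lemma}

\begin{proof}
The function $v:=\ph-r$ lies in $V_n$, and $A\ph=Av$. By \eqref{app:2}, the left-hand side of \eqref{key} equals $J+(g,v)$, where $J:=(Av,v)+(f_n(\ph)-f_n(r),v)$. By \eqref{fn:1} and \eqref{K},
\begin{alignat*}{2}
 J&\ge\norm{\nabla v}^2-L_0\norm v^2\ge\norm v_V^2-(L_0+1)\norm v_V\norm v_{V^*}\qquad&&\text{(local case)},\\
 J&\ge C_0\norm v^2-(K*v,v)\ge C_0\norm v^2-(a^*+b^*)\norm v\norm v_{V^*}\qquad&&\text{(nonlocal case)}.
\end{alignat*}
In either case, Young's inequality gives $J\ge\kappa\norm v^2-C\norm v_{V^*}^2$ for a fixed $\kappa>0$. On the other hand, \eqref{g} gives $|(g,v)|\le\kappa\norm v^2+C(t+\norm v_{V^*})$.
\end{proof}

\noindent{\bf The choice $r=y$.}
Testing \eqref{app:1} by $\NN w\in V_n$ and using \eqref{dual} and \eqref{G}, we get
\[
 \frac12\frac{\rm d}{{\rm d}t}\norm w_*^2+(\mu,w)+\om\norm w_*^2=(G_n,\NN w)\le C\norm w_* .
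\]
Since $w$ has zero mean, \eqref{key} with $r=y$ gives $(\mu,w)\ge-C(t+\norm w_*+\norm w_*^2)$. Hence the Lipschitz function $z(t):=(t^2+\norm{w(t)}_*^2)^{1/2}$, which is positive for $t>0$, satisfies $zz'\le C(z+z^2)$. So $z'\le C(1+z)$ and $z(0)=0$, and therefore
\begin{equation}\label{rate}
 \norm{w(t)}_*\le Ct\qquad\forall\,t\in[0,T].
\end{equation}

\noindent{\bf The choices $r=y\pm ct$.}
Now $\ph-r=w\mp ct$, whose norm in $V^*$ is at most $Ct$ by \eqref{rate}. Expanding the left-hand side of \eqref{key}, and then using \eqref{dual} and \eqref{rate}, we obtain
\[
 \pm ct\,|\Omega|\,\big(\mu_\Omega-f_n(y\pm ct)\big)\le(\mu,w)+Ct\le Ct\,\big(\norm{\nabla\mu}+1\big).
\]
The factor $t$ cancels, and the two signs bound $\mu_\Omega$ from above and from below. By \eqref{b} and the Poincar\'e--Wirtinger inequality,
\begin{equation}\label{mu}
 \norm{\mu(t)}_V\le C\big(\norm{\nabla\mu(t)}+B(t)\big)\qquad\text{for a.e.\ }t\in(0,T).
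\end{equation}

\subsection{Step (IV)}
Consider the energy
\[
 \EE:=\frac12(A\ph,\ph)+\iO F_n(\ph)+(g_2,\ph).
\]
By \eqref{fn:2}, $\EE(0)\le C$. By \eqref{fn:3}, $F_n(s)\ge Ms^2-2M-C$ whenever $n\ge4M>0$. We take $M=2$ in the local case and $M=2+a^*$ in the nonlocal case, where $(A\ph,\ph)\ge-a^*\norm\ph^2$. This gives
\begin{equation}\label{coerc}
 \EE\ge\tfrac12\norm\ph_V^2-C\quad\text{(local case)},\qquad \EE\ge\tfrac12\norm\ph^2-C\quad\text{(nonlocal case)}.
\end{equation}
Testing \eqref{app:1} by $\mu$ and \eqref{app:2} by $\dt\ph$, we find
\[
 \EE'+\norm{\nabla\mu}^2=(G_n-\om\ph,\mu)-(g_0+g_1,\dt\ph)+(\dt g_2,\ph).
\]
From \eqref{app:1} we also have $\norm{\dt\ph}_{V^*}\le\norm{\nabla\mu}+C(1+\norm\ph)$. Together with \eqref{mu} and Young's inequality, this yields
\[
 \EE'+\frac12\norm{\nabla\mu}^2\le C\norm\ph^2+C\big(B^2+\norm{g_0+g_1}_V^2+\norm{\dt g_2}^2\big).
\]
The last bracket is a fixed function in $L^1(0,T)$. By \eqref{coerc} and Gronwall's lemma, $\EE\le C$ on $[0,T]$ and $\nabla\mu$ is bounded in $L^2(Q)$. Using \eqref{mu} once more, we conclude that
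\begin{equation}\label{est:1}
 \norm\ph_{H^1(0,T;V^*)\cap L^\infty(0,T;H)}+\norm\mu_{L^2(0,T;V)}\le C .
\end{equation}
Next we test \eqref{app:2} by $-\Delta\ph\in V_n$ and use \eqref{fn:1}.

\smallskip\noindent{\bf Local case.}
Here $\norm\ph_V\le C$ by \eqref{coerc}, and
\[
 \norm{\Delta\ph}^2-L_0\norm{\nabla\ph}^2\le(\nabla\mu,\nabla\ph)+(g,\Delta\ph).
\]
Hence $\norm{\Delta\ph}^2\le C(1+\norm{\nabla\mu})$, and \eqref{ell} gives
\begin{equation}\label{est:loc}
 \norm\ph_{L^\infty(0,T;V)\cap L^4(0,T;W)}\le C .
\end{equation}

\noindent{\bf Nonlocal case.}
We get
\[
 C_0\norm{\nabla\ph}^2\le\big(\nabla\mu-\nabla g-\ph\nabla a+\nabla(K*\ph),\nabla\ph\big).
\]
Hence $\norm{\nabla\ph}\le C(1+\norm{\nabla\mu})$, by \eqref{K}, \eqref{est:1} and \ref{A2}.

\smallskip
In both cases, then, $\nabla\ph$ and $A\ph$ are bounded in $L^2(Q)$. Moreover, \eqref{proj} and \eqref{app:2} give $\norm{f_n(\ph)}\le\norm{\nabla\ph}+\norm\mu+\norm{A\ph}+\norm g$. Thus
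\begin{equation}\label{est:2}
 \norm\ph_{L^2(0,T;V)}+\norm{f_n(\ph)}_{L^2(Q)}\le C .
\end{equation}

\subsection{Step (V)}
We restore the index $n$. By \eqref{est:1}, \eqref{est:2} and the Aubin--Lions theorem, along a subsequence,
\begin{align*}
 \ph_n&\to\ph\quad\text{weakly in }H^1(0,T;V^*)\cap L^2(0,T;V)\text{ and a.e.\ in }Q,\\
 \mu_n&\to\mu\quad\text{weakly in }L^2(0,T;V).
\end{align*}
The limit satisfies $\ph(0)=-1$ and inherits the bound \eqref{est:1} and, in the local case, \eqref{est:loc}. In both cases $A\ph_n\to A\ph$ weakly in $L^2(Q)$.

At almost every point where $|\ph|\ge1$ we have $|\tau_n\ph_n|\to1$, and so $|f_n(\ph_n)|\to\infty$ by \eqref{fn:3}. Fatou's lemma and \eqref{est:2} then force $|\ph|<1$ a.e.\ in $Q$. Consequently,
\[
 f_n(\ph_n)\to F'(\ph),\qquad G_n\to G(\cdot,\ph,g)\qquad\text{a.e.\ in }Q .
\]
Both sequences are bounded in $L^2(Q)$, so they also converge weakly there. We now test \eqref{app:1} and \eqref{app:2} by any $v\in L^2(0,T;V)$, integrate in time, and let $n\to\infty$. Since $P_nv\to v$ strongly in $L^2(Q)$, we obtain \eqref{weak} and \eqref{sys:2}. This proves Theorem~\ref{thm:nonloc}, and Theorem~\ref{thm:loc} except for \eqref{W2g} with $\gamma>2$.

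For that last point we use a standard elliptic argument (cf.\ \cite[Sec.~7]{GGW}). By the assumption on $g_2$ and the embedding $V\hookrightarrow L^\gamma(\Omega)$,
\[
 -\Delta\ph+\beta(\ph)=\zeta:=\mu-\pi(\ph)-g\in L^2(0,T;L^\gamma(\Omega)).
\]
At a fixed time, set $\xi_k:=\beta(\tau_k\ph)$ and test this equation by $|\xi_k|^{\gamma-2}\xi_k$. This is a nondecreasing Lipschitz function of $\ph$, so the term $-\Delta\ph$ gives a nonnegative contribution. Since $\beta(\ph)\xi_k\ge\xi_k^2$, H\"older's inequality yields $\norm{\xi_k}_\gamma\le\norm\zeta_\gamma$. Letting $k\to\infty$, we get $\norm{\beta(\ph)}_\gamma\le\norm\zeta_\gamma$, and hence $\norm{\Delta\ph}_\gamma\le2\norm\zeta_\gamma$ a.e.\ in $(0,T)$. Now \eqref{W2g} follows from \eqref{ell}. \qed

\section{Final comments}
\label{sec:final}

The condition $\beta\in L^2(-1,-1+\rho)$ is the natural one for the regularity obtained here. Indeed, if $g=0$ and $S=-\ph$, then $\ph=-e^{-t}$, $\mu=F'(-e^{-t})$ solves both problems, and $\mu\in L^2(0,T;V)$ exactly when that condition holds.

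Assumption \ref{A2}, on the other hand, was not used in full. Besides the splitting $g=g_0+g_1+g_2$, we needed only the exponent $\alpha=1/2$ in the local case, and only $g\in L^\infty(0,T;V)$ in the nonlocal case. The continuous dependence estimates and the application to tumor growth in \cite{GSS2} are separate results, which we have not discussed.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $(x_j)_{j\ge1}$ be dense in $\Omega$ and put
\[
 \psi(x):=\sum_{j\ge1}2^{-j}|x-x_j|^{-d/\gamma}.
\]
Since $\gamma>2$, the series converges in $H$. Every open ball $D\subset\Omega$ contains some $x_j$, so $\psi\notin L^\gamma(D)$. The choice $g_0=g_1=0$, $g_2(t)=t\psi$ satisfies \ref{A2} in the local case.

Let $(\ph,\mu)$ be a weak solution with $\mu\in L^1(0,T;V)$. For a.e.\ $t>0$ we have $\mu(t)\in V\subset L^\gamma(\Omega)$, and both $|\ph(t)|<1$ and \eqref{sys:2} hold a.e.\ in $\Omega$. Suppose that $\ph(t)\in W^{2,\gamma}(\Omega)$ at such a time. Then $\ph(t)$ is continuous, so $\sup_D|\ph(t)|<1$ for some open ball $D\subset\Omega$, and $F'(\ph(t))$ is bounded on $D$. It follows that
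\[
 t\psi=\mu(t)+\Delta\ph(t)-F'(\ph(t))\in L^\gamma(D),
\]
which is a contradiction.
\end{proof}

\end{document}
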